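\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}

\title{Quasirandom $n$-Ary Quasigroups of Fixed Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krotov and Potapov showed that the $n$-ary quasigroups of order $4$ are built
from binary ones by compositions and wreath products. We prove that no such
description, even an approximate one, exists for any order $q\ge5$. Some
$n$-ary quasigroups of order $q$ differ in a constant fraction of their values
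from everything that these operations produce out of quasigroups of arity up to
$cn$. For $q=6$ and all $q\ge8$, primes included, we construct $n$-ary
quasigroups for which the two sides of every balanced partition of the
variables have exponentially small maximal correlation. If $q$ has at least
three prime factors, we construct totally symmetric quasigroups all of whose
large retracts are quasirandom. The last construction also yields tilings of
$\Z^7$ by an $8$-point tile that correlate with no nontrivial character, and
perfect binary codes of very small bias.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a set of $q$ elements. A map $f:\Sigma^n\to\Sigma$ that is a
bijection in each argument separately is an $n$-ary quasigroup, or
$n$-quasigroup, of order $q$ \cite{Bel}. Its table is a latin hypercube, and its
graph is an MDS code of distance $2$. We fix $q$ and ask what these objects look
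like when $n$ is large.

For $q=2,3$ they are all isotopic to iterated cyclic groups \cite{LM}. For $q=4$
the answer is due to Krotov and Potapov \cite{KP}: the quasigroup is a
composition of quasigroups of smaller arity, or it is semilinear, that is, a
wreath product over the quasigroup of order $2$. Their theorem underlies much of
what is known about order $4$, including
\begin{itemize}
\item a recurrence for the number of $n$-quasigroups \cite{PK};
\item the completability of all latin hypercuboids \cite{Pot};
\item the description of the latin hypercubes without transversals \cite{Tar}.
\end{itemize}

It is natural to look for an analogue in higher orders. Irreducible
$n$-quasigroups exist for all $n\ge3$ and $q\ge4$; see \cite{KPS} and the
references there. But the examples of large arity that we know of are wreath
products or modifications of compositions by switching. Their existence is
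compatible with a theorem saying that every $n$-quasigroup is close to one
assembled from small pieces. Rigidity is also suggested by the fact that the
definition imposes $nq^{n-1}$ conditions on only $q^n$ values, by the
reducibility test of \cite{KP11} for orders $5$ and $7$, and by the periodicity
of tilings with a tile of prime size \cite{Sze}.

In this paper we show that $4$ is the last order for which such a theorem
holds. The reason is a quasirandomness property. If a quasigroup is assembled
from small pieces by compositions and wreath products, then its variables can be
divided into two large groups that are noticeably correlated. For every order
$q\ge6$ other than $7$ we construct quasigroups in which all such correlations
are exponentially small in $n$. To do so, we place latin trades on the edges of
an expander in such a way that no line is affected by two of them. The closest
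earlier idea is Krotov's encoding of a graph in a quasigroup of order $4$ by a
quadratic Boolean function \cite{Kro}. There the quotient of order $2$ stays
linear; the problem here is to leave no structured quotient, and to work in
prime orders, where wreath products are not available. For $q=5,7$ we rule out
an approximate description, but we do not determine whether quasirandom
quasigroups exist.

Section~\ref{s:def} contains the definitions. In \S\ref{s:main} we state
Theorems~\ref{t:main} and~\ref{t:her} and reduce the first of them to three
cases, which are treated in \S\S\ref{s:A}--\ref{s:C}. Theorem~\ref{t:her} is
proved in \S\ref{s:her}, and \S\ref{s:app} applies its construction to tilings
and perfect codes.

\section{Main definitions}\label{s:def}

All quasigroups have order and arity at least $2$. The \emph{code} of an
$n$-quasigroup $f$ is
\[
C_f=\{(x_0,\dots,x_n)\in\Sigma^{n+1}: x_0=f(x_1,\dots,x_n)\}.
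\]
Fixing some coordinates of $C_f$ gives the code of a \emph{retract} of $f$. We
call $f$ \emph{totally symmetric} if $C_f$ is invariant under all permutations
of the coordinates. The \emph{distance} $d(f,g)$ between two $n$-quasigroups on
$\Sigma$ is the fraction of $\Sigma^n$ on which they differ; it equals
$|C_f\setminus C_g|/q^n$. A \emph{cut} of a set of coordinates is a partition
$(I,J)$ of this set into two nonempty parts, and its \emph{size} is
$\min(|I|,|J|)$. We write $x_I$ for $(x_i)_{i\in I}$. A map between finite sets
is \emph{balanced} if all points of the target have equally many preimages.

\begin{definition}
An $n$-quasigroup $f$ is a \emph{composition} of quasigroups $g$ and $h$ if
$C_f=\{x:g(x_I)=h(x_J)\}$ for some cut $(I,J)$ of size at least $2$. It is an
\emph{extension} of an $n$-quasigroup $g$ on a set $\Sigma'$ if some balanced
maps $\pi_0,\dots,\pi_n:\Sigma\to\Sigma'$, applied coordinatewise, send $C_f$
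into $C_g$.
\end{definition}

The compositions are the permutably reducible quasigroups of \cite{KP}.
Extensions include isotopes, direct products and all wreath products. The
semilinear quasigroups are the extensions of order $4$ of quasigroups of
order~$2$.

\begin{definition}
Let $\K_m$ be the smallest class that contains all quasigroups of arity at most
$m$, of all orders, and is closed under composition, extension and permutation
of the coordinates of the code.
\end{definition}

By \cite{KP} and induction on the arity, \emph{every quasigroup of order at most
$4$ belongs to $\K_2$}.

\begin{definition}
Let $X$ be a uniformly random element of $C_f$, and let $(I,J)$ be a cut of
$\{0,\dots,n\}$. Then $X_I$ and $X_J$ are uniform on $\Sigma^I$ and $\Sigma^J$.
The \emph{correlation} of $f$ across the cut is their maximal correlation
\[
\rho_f(I,J)=\max|\E\,u(X_I)v(X_J)|,
\]
where $u,v$ run over the complex functions with $\E u=\E v=0$ and
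$\E|u|^2=\E|v|^2=1$.
\end{definition}

Thus $\rho_f(I,J)$ is the largest singular value of the
$\Sigma^I\times\Sigma^J$ matrix $q^{-(n+1)/2}(q1_{C_f}-1)$. The squares of its
entries add up to $q-1$. If the matrix has at most $r$ distinct rows, it
follows that
\begin{equation}\label{e:low}
\rho_f(I,J)\ge\sqrt{(q-1)/r}.
\end{equation}

The next statement says that a member of $\K_m$ looks like a quasigroup of small
arity once its variables are suitably grouped.

\begin{proposition}\label{p:quot}
Let $g\in\K_m$ be an $n$-quasigroup on $\Sigma$. There are a quasigroup $h$ of
arity $s\le m$ on a set $\Sigma'$ whose size divides $|\Sigma|$, a partition of
$\{0,\dots,n\}$ into parts $I_0,\dots,I_s$ of size at most $(n+1)/2$, and
balanced maps $\phi_t:\Sigma^{I_t}\to\Sigma'$ such that
\[
C_g\subseteq D=\{x:(\phi_0(x_{I_0}),\dots,\phi_s(x_{I_s}))\in C_h\}.
\]
\end{proposition}

\begin{proof}
Give the coordinates arbitrary weights in $[0,1/2]$ with sum $1$. We show, by
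induction on the construction of $g$, that the parts can be chosen of weight at
most $1/2$. If $n\le m$, take $h=g$. A permutation of the coordinates changes
nothing. For an extension, compose the maps $\phi_t$ with the maps $\pi_j$.

Suppose that $C_g=\{g_1(x_I)=g_2(x_J)\}$, where $I$ has weight at most $1/2$.
Apply the induction hypothesis to $g_2$, giving its output coordinate the
weight of $I$, and then substitute $g_1(x_I)$ for this coordinate. The maps
remain balanced because $g_1$ is balanced.
\end{proof}

\begin{corollary}\label{c:four}
Every $n$-quasigroup of order at most $4$ has correlation $1$ across some cut of
size at least $(n+1)/3$.
\end{corollary}

\begin{proof}
Here $m=2$, so there are three parts. If $I_t$ is the largest, then
$\phi_t(X_{I_t})$ is nonconstant and is determined by the coordinates outside
$I_t$.
\end{proof}

\section{Main result}\label{s:main}

\begin{theorem}\label{t:main}
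Let $q\ge5$, and let $p$ be the least prime divisor of $q$. There is $c=c(q)>0$
such that, for all sufficiently large $n$, some $n$-quasigroup $f$ of order $q$
has the following properties.
\begin{itemize}
\item[\rm(a)] If $q\ge8$, then $\rho_f(I,J)\le qe^{-ck}$ for every $k$ and every
cut of size $k$. If $q=6$, this holds for all $k\ge n/3$.
\item[\rm(b)] Every $n$-quasigroup $g\in\K_{cn}$ on the same set satisfies
\[
d(f,g)\ge
\begin{cases}
1-1/p-e^{-cn}&\text{if }q\ne5,7,\\
q^{-4}&\text{if }q=5,7.
\end{cases}
\]
\end{itemize}
\end{theorem}

The decay in (a) is optimal up to the value of $c$, by \eqref{e:low} with
$r=q^k$. So is the arity $cn$ in (b), since $f\in\K_n$. For a prime $q\ge11$
the distance in (b) is asymptotically the largest possible, because any $f$
agrees with one of the functions $x_1+\dots+x_n+a$ on at least $1/q$ of
$\Sigma^n$.

One might still hope to find structure in a suitable large retract. This fails
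already for order~$8$.

\begin{theorem}\label{t:her}
Let $q$ be a product of at least three primes, not necessarily distinct. There
is $M=M(q)$ such that for every $n\ge2$ some totally symmetric $n$-quasigroup
$f$ of order $q$ has the following property: $f$ and all its retracts have
correlation at most $Mk^{-1/4}$ across every cut of size $k$.
\end{theorem}

The proof of Theorem~\ref{t:main} splits into three cases according to the
order. In each lemma $n$ is sufficiently large and $c_1>0$ depends only on $q$.

\begin{lemma}[Case $q\ge8$, $3\nmid q$]\label{l:A}
There is an $n$-quasigroup of order $q$ whose correlation across every cut of
size $k$ is at most $qe^{-c_1k}$.
\end{lemma}

\begin{lemma}[Case $q\ge6$, $3\mid q$]\label{l:B}
The conclusion of Lemma~\ref{l:A} holds, with the restriction $k\ge n/3$ when
$q=6$.
\end{lemma}

\begin{lemma}[Case $q=5,7$]\label{l:C}
There is an $n$-quasigroup $f$ of order $q$ such that $d(f,g)\ge q^{-4}$
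whenever $C_g=\{x:\phi(x_I)=\psi(x_J)\}$ for some maps $\phi,\psi$ and some cut
$(I,J)$ of size at least $5$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $f$ from the appropriate lemma. Part (a) holds for any $c\le c_1$. For (b),
apply Proposition~\ref{p:quot} to $g\in\K_m$, where $m=\lfloor cn\rfloor$. The
set $D$ has density $1/|\Sigma'|\le1/p$ in $\Sigma^{n+1}$.

Let $q\ne5,7$. Some union $I$ of parts has between $(n+1)/3$ and $2(n+1)/3$
elements: take one part if it is large enough, and otherwise add parts one at a
time. Let $J$ be the complement. Write
$1_D=\sum_\alpha u_\alpha(x_I)v_\alpha(x_J)$, where $u_\alpha$ indicates that the
tuple $(\phi_t(x_{I_t}))_{I_t\subseteq I}$ equals $\alpha$, and $v_\alpha$ takes
the values $0$ and $1$. There are at most $q^m$ terms, and
$\sum_\alpha\E u_\alpha=1$. For $X$ uniform on $C_f$ we obtain
\[
1-d(f,g)\le\Pr(X\in D)\le\frac1p+\rho_f(I,J)\sum_\alpha\sqrt{\E u_\alpha}
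\le\frac1p+q^{1+m/2}e^{-c_1n/3}.
\]
This proves (b) if $c$ is small enough.

Let $q=5,7$. Then $|\Sigma'|=q$, so $D$ and $C_g$ have the same size and
coincide. Let $I$ be the largest part. Solving the relation $C_h$ for the
corresponding variable gives $C_g=\{\phi(x_I)=\psi(x_J)\}$. The cut has size at
least $(n+1)/(m+1)$, which is at least $5$ if $c=1/6$ and $n$ is large. Now
Lemma~\ref{l:C} applies.
\end{proof}

\section{Proof of Lemma~\ref{l:A}}\label{s:A}

We begin with the analytic tools, which are also used in \S\ref{s:B} and
\S\ref{s:her}. For finite sets $U,V$ and a function $F:U\times V\to\mathbb C$,
put
\[
\|F\|=\max\{|\E F(x,y)u(x)v(y)|:\E|u|^2=\E|v|^2=1\},
\]
where $x$ and $y$ are independent and uniform. This is the spectral norm divided
by $\sqrt{|U||V|}$. Hence it is multiplicative under tensor products, and it
does not change when $F$ is multiplied by a function of modulus $1$ of $x$ alone
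or of $y$ alone. If $|F|=1$ everywhere, then $\|F\|\le1$, with equality only if
$F$ has rank one. A function of several coordinates is regarded as a function
on $\Sigma^I\times\Sigma^J$ for the cut under consideration.

\begin{proposition}\label{p:norm}
{\rm(a)} Let $\Sigma$ be an abelian group and let $C_f=\{x:\Phi(x)=0\}$, where
$\Phi$ takes values in $\Sigma$. Then
$\rho_f(I,J)\le\sum_{\chi\ne1}\|\chi(\Phi)\|$, the sum being over the nontrivial
characters of $\Sigma$.

{\rm(b)} Partition $U$ and $V$ into cells, and let $U_x$, $V_y$ be the cells
containing $x$, $y$. Then $\|F\|^2\le\E\,\|F|_{U_x\times V_y}\|^2$.
\end{proposition}

\begin{proof}
(a) The density of $X$ with respect to the uniform measure is
$\sum_\chi\chi(\Phi)$. The trivial character contributes $\E u\,\E v=0$.

(b) Let $\bar u(x)$ and $\bar v(y)$ be the quadratic means of $|u|$ on $U_x$ and
of $|v|$ on $V_y$. Then
$|\E Fuv|\le\E\big[\|F|_{U_x\times V_y}\|\,\bar u(x)\bar v(y)\big]$. Apply the
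Cauchy--Schwarz inequality.
\end{proof}

A graph on at least two vertices is a \emph{$\gamma$-expander}, where
$0<\gamma\le1$, if every cut of size $k$ of its vertex set is crossed by at least
$\gamma k$ edges. We need two facts.
\begin{itemize}
\item[(E1)] Attaching at most $L$ pendant vertices to each vertex of a
$\gamma$-expander gives a $\gamma/(L+1)$-expander.
\item[(E2)] For some absolute constant $\gamma$ and all large $N$ there is a
bipartite $\gamma$-expander with $N$ vertices and degrees at most $4$.
\end{itemize}
For (E1), suppose that a cut of size $k$ is crossed by $t$ pendant edges. Each
side then contains at least $(k-t)/(L+1)$ old vertices, so at least
$t+\gamma(k-t)/(L+1)$ edges cross the cut. For (E2), take a cubic bipartite
Ramanujan multigraph, which exists for every even number of vertices
\cite{MSS}. Its spectral gap is at least $3-2\sqrt2$. Merge parallel edges, and
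attach one pendant vertex if $N$ is odd.

Let the coordinates be partitioned into nonempty blocks $B_v$ indexed by the
vertices of a graph $\Gamma$, and write $x_v$ for $x_{B_v}$. A \emph{network} on
$\Gamma$ is a function
\[
F(x)=\prod_vW_v(x_v)\prod_{uv\in E(\Gamma)}W_{uv}(x_u,x_v)
\]
whose factors take values in the $q$th roots of unity. An edge $uv$ is
\emph{essential} if, for all $i\in B_u$ and $j\in B_v$, the other coordinates can
be fixed so that $W_{uv}$ becomes a matrix in $(x_i,x_j)$ of rank at least two.
The following estimate is a version of the induced matching argument used for
lower bounds in communication complexity.

\begin{proposition}\label{p:net}
Suppose that the blocks have size at most $s$, the degrees of $\Gamma$ are at
most $d$, and the essential edges form a $\gamma$-expander on all vertices of
$\Gamma$. Then $\|F\|\le e^{-c'k}$ for every cut of size $k$ of the coordinates,
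where $c'=c'(q,s,d,\gamma)>0$.
\end{proposition}

\begin{proof}
Call an edge \emph{split} if one of its blocks meets $I$ and the other meets
$J$. There are at least $\gamma k/(4s)$ split essential edges. Indeed, every
edge at a block that meets both $I$ and $J$ is split, which settles the case of
at least $k/(2s)$ such blocks. Otherwise each of $I$ and $J$ contains at least
$k/(2s)$ whole blocks, and we apply expansion to the set of blocks contained in
$I$.

Greedily choose $t\ge\gamma k/(8sd^2)$ split essential edges that form an induced
matching in $\Gamma$. For each chosen edge $e$ select coordinates $i_e\in I$ and
$j_e\in J$, one from each of its blocks. Fix all unselected coordinates
uniformly at random. Since the matching is induced, $F$ becomes the product of
functions of single coordinates and of $t$ matrices
$\widetilde W_e(x_{i_e},x_{j_e})$, so its norm is $\prod_e\|\widetilde W_e\|$.

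These random matrices are independent. Each has rank at least two with
probability at least $q^{-2s}$, and there are finitely many $q\times q$ matrices
of $q$th roots of unity. Therefore $\E\|\widetilde W_e\|^2\le\theta$ for some
$\theta=\theta(q,s)<1$. Proposition~\ref{p:norm}(b) gives $\|F\|^2\le\theta^t$.
\end{proof}

We turn to the construction, for which $\Sigma=\Z_q$. The first ingredient is a
narrow latin trade in the table of $\Z_q$. Trades of this kind arise from
dissections of triangles \cite{Dra}; see also \cite{Cav}.

\begin{proposition}\label{p:trade}
Let $q\ge8$ and $3\nmid q$. There are sets $R,S\subset\Z_q$ of size at most $q/2$
and a function $\Delta:\Z_q^2\to\Z_q$, vanishing outside $R\times S$ and taking
the value $1$, such that $x+y+\Delta(x,y)$ is a quasigroup.
\end{proposition}

\begin{proof}
The tables give $\Delta$ for $q=3a+2$, $a\ge2$ (left) and for $q=3a+1$, $a\ge3$
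(right). Rows are indexed by $x\in R$ and columns by $y\in S$; the column $*$
stands for each of $y=3,6,\dots,3a-3$.
\[
\begin{array}{c|rrrc}
 &0&*&3a&3a+1\\\hline
0&3&3&2&\phantom{-}0\\
2&-2&0&1&\phantom{-}1\\
3&-1&-3&-3&-1
\end{array}
\qquad\qquad
\begin{array}{c|rrcr}
 &0&*&3a-1&3a\\\hline
0&3&3&\phantom{-}0&1\\
1&-1&0&\phantom{-}2&-1\\
3&-2&-3&-2&0
\end{array}
\]
We have $|R|=3$ and $|S|=a+2\le q/2$. In every column the map
$x\mapsto x+\Delta(x,y)$ permutes $R$. In the three rows the maps
$y\mapsto y+\Delta(x,y)$ are the cycles
\begin{gather*}
(0,3,\dots,3a),\quad(0,3a,3a+1),\quad(0,3a+1,3a,3a-3,\dots,3)
\quad\text{on the left,}\\
(0,3,\dots,3a),\quad(0,3a,3a-1),\quad(0,3a-1,3a-3,\dots,3)
\quad\text{on the right.}
\end{gather*}
Hence $x+y+\Delta(x,y)$ is bijective in both arguments.
\end{proof}

The second ingredient lets several trades share a block without interfering. A
\emph{line} is a set of $q$ tuples that agree outside one coordinate.

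\begin{proposition}\label{p:block}
Let $R\subset\Sigma$, $1\le|R|\le q/2$, and $s\ge2$. There are an $s$-quasigroup
$b$ and a partition of $b^{-1}(R)$ into nonempty classes $K_1,\dots,K_s$ such
that no line meets two classes.
\end{proposition}

\begin{proof}
A latin square of order $r$ is a subsquare of a latin square of any order
$q\ge2r$ \cite{Eva}. So there is a binary quasigroup $\circ$ on $\Sigma$ with
subquasigroup $R$. If two of $x$, $y$, $x\circ y$ lie in $R$, then so does the
third. Put $b(x)=(\cdots(x_1\circ x_2)\circ\cdots)\circ x_s$. Let $K_1=R^s$. For
$t\ge2$, let $K_t$ consist of the tuples in $b^{-1}(R)$ whose last entry outside
$R$ is $x_t$. These sets partition $b^{-1}(R)$. They are nonempty, since we may
choose $x_2,\dots,x_s$ and solve for $x_1$.

Suppose that $x\in K_t$ and $x'\in K_{t'}$ lie on a line, with $t'<t$. Then
$x_t\notin R$ and $x'_t\in R$, so the tuples agree elsewhere. Let $z$ be the
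product of their first $t-1$ entries. All entries after the $t$th lie in $R$,
whence $z\circ x_t\in R$ and $z\circ x'_t\in R$. The second relation gives
$z\in R$, and then the first gives $x_t\in R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:A}]
Take a graph $\Gamma$ from (E2) with $\lfloor n/4\rfloor$ vertices, and partition
$\{1,\dots,n\}$ into blocks $B_v$ of sizes between $4$ and $7$. Let $R,S,\Delta$
be as in Proposition~\ref{p:trade}. On each block take a quasigroup $b_v$ from
Proposition~\ref{p:block}, using the set $R$ for the left vertices and $S$ for
the right ones. Assign distinct classes $K_{v,e}$ to the edges $e$ at $v$.
Define
\[
f(x)=\sum_vb_v(x_v)+\sum_{e=uv}1_{K_{u,e}}(x_u)\,1_{K_{v,e}}(x_v)\,
\Delta\big(b_u(x_u),b_v(x_v)\big),
\]
where $u$ denotes the left end of $e$.

We check that $f$ is a quasigroup. Let one coordinate in a left block $B_u$
vary; right blocks are treated in the same way. Then $z=b_u(x_u)$ runs through
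$\Z_q$, and all points of the line with $z\in R$ lie in one class. If this class
is $K_{u,e}$ for an edge $e=uv$ with $x_v\in K_{v,e}$, then on the line $f$
equals $z+\Delta(z,b_v(x_v))$ plus a constant. Otherwise it equals $z$ plus a
constant. Both maps are bijections.

For a character $\chi\ne1$, the function $\chi(f)$ is a network on $\Gamma$, and
every edge $e=uv$ is essential. Indeed, given $i\in B_u$ and $j\in B_v$, take
lines in these directions through points of $K_{u,e}$ and $K_{v,e}$. On them the
factor of $e$ is the matrix $\chi(\Delta)$ with permuted rows and columns. This
matrix has a row and a column of ones and an entry $\chi(1)\ne1$, so its rank is
at least two.

Apply Proposition~\ref{p:norm}(a) with $\Phi=f-x_0$. The factor $\chi(-x_0)$
does not affect the norm, and removing the coordinate $0$ reduces the size of a
cut by at most one. By Proposition~\ref{p:net},
$\rho_f(I,J)\le(q-1)e^{-c'(k-1)}\le qe^{-c_1k}$ for a small enough $c_1$.
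\end{proof}

\section{Proof of Lemma~\ref{l:B}}\label{s:B}

Let $q=3b$ and $\Sigma=\Z_3\times\Z_b$, and write $x_j=(y_j,z_j)$. The idea is to
use a wreath product over $\Z_b$ in some coordinates and over $\Z_3$ in the
others.

Partition $\{1,\dots,n\}$ into sets $A$ and $B$ with $|A|=\lfloor n/6\rfloor$.
Take graphs $\Gamma_A$ and $\Gamma_B$ from (E2) on these sets, a map $\mu:B\to A$
with fibres of size at most $6$, and an injection $\nu:A\to B$. For a residue
$t$, put $\delta(t)=1$ if $t=0$ and $\delta(t)=0$ otherwise, and put
$\eta(t)=\delta(t)-\delta(t-1)$. Then $t\mapsto t+\eta(t)$ is the transposition
of $0$ and $1$. Define $f=(f_1,f_2)$ by
\begin{align*}
f_1&=\sum_{j=1}^ny_j+\sum_{ii'\in E(\Gamma_A)}\delta(z_i)\delta(z_{i'})
+\sum_{j\in B}\delta(z_{\mu(j)})\eta(y_j)\pmod 3,\\
f_2&=\sum_{j=1}^nz_j+\sum_{jj'\in E(\Gamma_B)}\delta(y_j)\delta(y_{j'})
+\sum_{i\in A}\delta(y_{\nu(i)})\eta(z_i)\pmod b.
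\end{align*}
When $x_i$ varies, with $i\in A$, the component $f_2$ is a bijective function of
$z_i$ alone, and $f_1$ is $y_i$ plus a function of $z_i$. For a coordinate in $B$
the two components exchange roles. Hence $f$ is a quasigroup.

Let $\chi=(\chi_1,\chi_2)$ be a nontrivial character. Then $\chi(f)$ is a network
with blocks of size $1$ and bounded degrees. Its edges are those of $\Gamma_A$
and $\Gamma_B$ and the pairs $\{\mu(j),j\}$ and $\{i,\nu(i)\}$. A pair of both
types carries the product of two factors.

\emph{Case} 1: $\chi_1\ne1$. The edges of $\Gamma_A$ are clearly essential. For
an edge $\{i,j\}$ with $i=\mu(j)$, let $z_i\in\{0,1\}$ and $y_j\in\{1,2\}$. Then
$\delta(y_j)=0$, so a possible second factor equals $1$. The resulting
$2\times2$ matrix has one entry $\chi_1(-1)\ne1$ and three entries $1$, so this
edge is essential too. By (E1), Proposition~\ref{p:net} applies.

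\emph{Case} 2: $\chi_1=1$ and $b\ge3$. Now the edges of $\Gamma_B$ are essential.
So are the edges $\{i,j\}$ with $j=\nu(i)$, as we see by taking $y_j\in\{0,1\}$
and $z_i\in\{1,2\}$. Again Proposition~\ref{p:net} applies.

\emph{Case} 3: $\chi_1=1$ and $b=2$. Here $\eta(z_i)\equiv1\pmod2$, so $\chi(f)$
is the product of functions of single coordinates and a network on $\Gamma_B$
with all edges essential. A cut of size $k\ge n/3$ induces a cut of $B$ of size
at least $k-1-n/6\ge k/3$, to which we apply Proposition~\ref{p:net}.

Summing over $\chi$ as at the end of \S\ref{s:A} completes the proof.\qed

\section{Proof of Lemma~\ref{l:C}}\label{s:C}

We switch components of a composition in the sense of \cite{KPS}, but do so at
all its nodes simultaneously. Let $\circ$ be a binary quasigroup of order $q$
with subquasigroup $R=\{0,1\}$, and let $\tau$ be the transposition of $0$ and
$1$. Put $\varepsilon(x,y)=1$ if $x\in R$ and $y\notin R$, and
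$\varepsilon(x,y)=0$ otherwise. Define $f_n(x_1,\dots,x_n)=z_n$, where
\[
z_1=x_1,\qquad z_2=z_1\circ x_2,\qquad
z_j=\tau^{\varepsilon(x_{j-1},x_j)}(z_{j-1})\circ x_j\quad(j\ge3).
\]

\emph{Claim: $f_n$ is a quasigroup.} It is plainly bijective in $x_1$. Let $x_j$
vary, where $j\ge2$, and put $z=z_{j-1}$. Then $f_n$ is a fixed bijective
function of
\[
w=\begin{cases}
\tau^\beta(z\circ x_j)&\text{if }x_j\in R,\\
\tau^\alpha(z)\circ x_j&\text{if }x_j\notin R,
\end{cases}
\]
where $\alpha,\beta\in\{0,1\}$ do not depend on $x_j$. If $z\in R$, the first
formula permutes $R$ and the second permutes its complement. If $z\notin R$, both
reduce to $w=z\circ x_j$. This proves the claim.

Let $f=f_n$, and give the output coordinate the number $n+1$ instead of $0$.
Consider a cut $(I,J)$ of size at least $5$. Let $a_I\le b_I$ be the third
smallest and the third largest elements of $I$, and define $a_J\le b_J$
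likewise. Then $a_I<b_J$ or $a_J<b_I$; by symmetry, assume the former. There is
$j$ with $a_I\le j<b_J$, $j\in I$ and $j+1\in J$. The coordinates $i=\min I$ and
$i'=\max J$ satisfy $i\le j-2$ and $i'\ge j+3$.

Fix all coordinates other than $i,j,j+1,i'$, subject to $x_{j-1}\notin R$ and
$x_{j+2}\in R$. These conditions switch off $\tau$ in the formulas for $z_j$ and
$z_{j+2}$. By the claim, applied to $f_{j-1}$ and $f_{n-j}$, the variables $x_i$
and $x_{i'}$ are in fixed bijections with $z_{j-1}$ and $z_{j+1}$. Up to these
bijections, the retract is
\[
t(z,x,y)=\tau^{\varepsilon(x,y)}(z\circ x)\circ y,
\]
with $z,x$ on the side $I$, and $y$ and the output on the side $J$. Choose pairs
with $z\circ x=z'\circ x'=0$, $x\in R$ and $x'\notin R$. Then
$t(z,x,y)=t(z',x',y)$ for $y\in R$, but not for $y\notin R$.

In a code $C_g=\{\phi(x_I)=\psi(x_J)\}$, two values of $x_I$ that have a common
completion have the same completions. Hence the corresponding retracts of $f$
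and $g$ are different, and at least one of the $q^3$ codewords of the former is
missing from $C_g$. This happens for a fraction $2(q-2)/q^2\ge1/q$ of the ways to
fix the other coordinates, so $d(f,g)\ge q^{-4}$.\qed

\section{Proof of Theorem~\ref{t:her}}\label{s:her}

We combine two known devices. One is the use of three or more pairwise disjoint
cosets in different directions, which goes back to Szab\'o's factorizations of
abelian groups \cite{Sza}. The other is the generalized Rudin--Shapiro sequence
\cite{Rud,Que}. For a prime $p$ and an integer $t\ge0$ with base-$p$ digits
$d_0,d_1,\dots$, let $\lambda_p(t)=\sum_id_id_{i+1}\bmod p$. We recall the proof
of its basic property.

\begin{proposition}\label{p:RS}
Let $\zeta\ne1$ be a $p$th root of unity and put
$\omega(t)=\zeta^{\lambda_p(t)}$. For every interval $T$ of nonnegative integers
and every $z$ with $|z|=1$, we have
$\sum_{t\in T}\omega(t)z^t=O_p(\sqrt{|T|})$.
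\end{proposition}

\begin{proof}
For $0\le d<p$ put $P_0(d)=1$ and
$P_{m+1}(d)=\sum_{e=0}^{p-1}\zeta^{de}z^{ep^m}P_m(e)$. The sum over an interval
$[ap^m,(a+1)p^m)$ has modulus $|P_m(a\bmod p)|$. The matrix
$(\zeta^{de}/\sqrt p)$ is unitary, so $\sum_d|P_m(d)|^2=p^{m+1}$. Finally, $T$ is
a disjoint union of such intervals, at most $2p$ of each length $p^m\le|T|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:her}]
Let $q=p_1\cdots p_r$ with $r\ge3$, and let
$\Sigma=\Z_{p_1}\times\dots\times\Z_{p_r}$, with standard generators
$e_1,\dots,e_r$. Put $E_l=e_{l+1}+\langle e_l\rangle$, taking indices modulo $r$.
The support of an element of $E_l$ is $\{l+1\}$ or $\{l,l+1\}$. Since $r\ge3$,
the sets $E_l$ are pairwise disjoint, and none contains $0$. For
$x\in\Sigma^{n+1}$ let $N_l(x)$ be the number of entries of $x$ in $E_l$, and set
\begin{equation}\label{e:Phi}
\Phi(x)=\sum_{j=0}^nx_j+\sum_{l=1}^r\lambda_{p_l}(N_l(x))\,e_l.
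\end{equation}
As a function of one entry $y$, up to an additive constant, $\Phi$ has the form
$y+\sum_la_l1_{E_l}(y)e_l$. This map permutes each $E_l$ and fixes all other
points. So $\{\Phi=0\}$ is the code of a totally symmetric $n$-quasigroup $f$.
Its retracts are given by the same formula, with constants added to $\Phi$ and
nonnegative constants added to the $N_l$.

Take $f$ or one of its retracts, and a cut $(I,J)$ of size $k$. By
Proposition~\ref{p:norm}(a) it suffices to prove $\|\chi(\Phi)\|=O(k^{-1/4})$ for
each $\chi\ne1$; implied constants depend only on $q$. We may assume that
$\zeta=\chi(e_1)\ne1$. Put $E=E_2\cup\dots\cup E_r$. Partition $\Sigma^I$ into
cells by specifying which entries lie in $E$ and what their values are, and do
the same for $\Sigma^J$.

Consider a pair of cells with $a$ and $b$ unspecified entries. These entries are
independent and uniform on $\Sigma\setminus E$. The numbers $\alpha$ and $\beta$
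of them that lie in $E_1$ are binomial, with $a$ and $b$ trials and a fixed
success probability in $(0,1)$. Up to factors of modulus $1$ depending on one
side only, $\chi(\Phi)$ equals $\omega(t_0+\alpha+\beta)$ for a constant
$t_0\ge0$. So, in computing the norm on this pair of cells, we may take $u$ and
$v$ to be functions of $\alpha$ and $\beta$.

Let $L=\lceil\sqrt{1+\min(a,b)}\,\rceil$, and divide the nonnegative integers into
consecutive intervals $T_i$ of length $L$. Let $P_i$ and $Q_i$ be the largest
point probabilities of $\alpha$ and $\beta$ on $T_i$. Both distributions are
unimodal, with point probabilities $O(1/L)$. Except for at most three intervals
near the mode, $P_i$ is at most the average point probability on the
neighbouring interval towards the mode. Therefore $\sum_iP_i=O(1/L)$, and
likewise $\sum_iQ_i=O(1/L)$.

By Parseval's identity and Proposition~\ref{p:RS}, each Hankel matrix
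$(\omega(t_0+\alpha+\beta))_{\alpha\in T_i,\,\beta\in T_j}$ has spectral norm
$O(\sqrt L)$. Put $u_i^2=\E[|u|^21_{\alpha\in T_i}]$ and
$v_j^2=\E[|v|^21_{\beta\in T_j}]$, so that $\sum u_i^2=\sum v_j^2=1$. Then
\[
|\E\,\omega(t_0+\alpha+\beta)u(\alpha)v(\beta)|
\le O(\sqrt L)\sum_i\sqrt{P_i}\,u_i\sum_j\sqrt{Q_j}\,v_j=O(L^{-1/2}).
\]
Proposition~\ref{p:norm}(b) now gives
\[
\|\chi(\Phi)\|^2=O\big(\E(1+a)^{-1/2}+\E(1+b)^{-1/2}\big).
\]
For random cells, $a$ and $b$ are binomial, with at least $k$ trials and a fixed
positive success probability. So the right side is $O(k^{-1/2})$.
\end{proof}

\begin{remark}
Theorem~\ref{t:her} is false for $q=4$, by Corollary~\ref{c:four}. It is also
false for every prime $q=p$, by the argument behind Szegedy's theorem
\cite{Sze}. Let $f$ be totally symmetric, and fix all but $p$ of its arguments.
Each value is taken on $p^{p-1}$ of the $p$-tuples, and the nonconstant tuples
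fall into cyclic orbits of size $p$. Hence all $p$ constant tuples give the same
value. If $0\notin I$, the row of $x_I$ therefore depends only on the
multiplicities of the symbols in $x_I$ modulo $p$, and \eqref{e:low} gives
$\rho_f(I,J)\ge p^{-p/2}$.
\end{remark}

\section{Tilings and perfect codes}\label{s:app}

The indicator function of any translational tiling of $\Z^d$ is a finite sum of
functions each having a period \cite{GT}. Nevertheless, it may have no
nonconstant almost periodic component.

\begin{corollary}
Let $q$ be as in Theorem~\ref{t:her}, for example $q=8$. Let
$T\subset\Z^{q-1}$ consist of $0$ and the standard basis vectors. There is a
tiling $A\oplus T=\Z^{q-1}$ such that, uniformly in $\xi\in\mathbb R^{q-1}$ and in
the cubes $Q$ of side $L$,
\[
\frac1{|Q|}\sum_{v\in Q}\Big(1_A(v)-\frac1q\Big)e^{2\pi i\,\xi\cdot v}
=O(L^{-1/2}).
\]
\end{corollary}

\begin{proof}
Index the coordinates by $a\in\Sigma\setminus\{0\}$, and extend $\lambda_p$ to
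$\Z$ by $\lambda_p(-1-t)=\lambda_p(t)$. Following \eqref{e:Phi}, put
$\Phi(v)=\sum_av_aa+\sum_l\lambda_{p_l}\big(\sum_{a\in E_l}v_a\big)e_l$. As
before, $\Phi$ is a bijection from each set $v+T$ onto $\Sigma$. Hence
$A=\{v:\Phi(-v)=0\}$ gives a tiling. We have
$1_A(v)-1/q=q^{-1}\sum_{\chi\ne1}\chi(\Phi(-v))$. For each $\chi$ choose $l$ with
$\chi(e_l)\ne1$, sum first along a coordinate $a\in E_l$, and apply
Proposition~\ref{p:RS}.
\end{proof}

One motivation for \cite{KP} was the description of the $1$-perfect binary codes
that satisfy almost all parity checks of a Hamming code. At the other extreme,
Etzion and Vardy \cite{EV} found perfect codes that satisfy no parity check. By
applying Vasil'ev's modification \cite{Vas} to all checks at once, on disjoint
sets of coordinates, we obtain perfect codes that do not even correlate with a
parity check.

\begin{proposition}
Let $n=2^m-1$, $m\ge3$, and $k=\lfloor2^{m-3}/m\rfloor$. There is a $1$-perfect
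code $C\subset\mathbb F_2^n$ such that
$|\E_{y\in C}(-1)^{u\cdot y}|\le n2^{-k}$ for all $u\ne0$.
\end{proposition}

\begin{proof}
Index the coordinates by the nonzero vectors $a\in\mathbb F_2^m$. For each basis
vector $e_l$ choose $2k$ pairs of coordinates $\{a,a+e_l\}$, so that all $2km$
pairs are disjoint. This can be done greedily, since at each step fewer than
$4km\le2^{m-1}$ vectors are excluded. Let $w_{l,1},\dots,w_{l,2k}$ be the sums
$y_a+y_{a+e_l}$ over the pairs chosen for $e_l$, and put
\[
\Phi(y)=\sum_ay_aa+\sum_{l=1}^m\Big(\sum_{t=1}^kw_{l,2t-1}w_{l,2t}\Big)e_l.
\]
Changing $y_a$ adds $a$ to $\Phi(y)$, except that the two increments belonging to
a chosen pair may be interchanged. So $\Phi$ is bijective on every ball of radius
$1$, and $C=\{\Phi=0\}$ is $1$-perfect. Further,
\[
\E_{y\in C}(-1)^{u\cdot y}
=\sum_{\xi\in\mathbb F_2^m}\E_{y\in\mathbb F_2^n}(-1)^{\xi\cdot\Phi(y)+u\cdot y}.
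\]
The term with $\xi=0$ vanishes. In each of the other $n$ terms the exponent is a
quadratic function of rank at least $2k$, so the term has modulus at most
$2^{-k}$.
\end{proof}

\end{document}
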